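\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[More limit cycles than parameters]{Perturbed pendulum equations\\ with more limit cycles than parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small perturbations $\ddot x+\sin(x)=\sum_{s=0}^m Q_s(x)\dot x^s$ of the pendulum, where the $Q_s$ are trigonometric polynomials of degree $n$. The first Melnikov function is known to have at most $3n/2+m$ zeros in the oscillatory region. We prove that the number of limit cycles has a larger order of growth. Arbitrarily small perturbations can have $(3n-1)m-1$ limit cycles in a fixed compact part of that region, and $(6n-3)m-1$ on the cylinder, although the equation has only about $2nm$ coefficients. We also determine, up to terms of lower order, how many limit cycles can be placed at will. This last result holds for any nondegenerate well of a trigonometric or polynomial potential.
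\end{abstract}

\maketitle

\section{Introduction}

The infinitesimal Hilbert's $16^{th}$ Problem concerns the limit cycles that are born when a planar Hamiltonian system is slightly perturbed. It is usually approached through the first Melnikov function, an Abelian integral whose sign changes mark the ovals that survive. The number of zeros of these integrals was bounded explicitly by Binyamini, Novikov and Yakovenko \cite{BNY}, and a polynomial bound has recently been given by Dong, Liu and Sun \cite{DLS}. For a fixed Hamiltonian, however, most of the coefficients of a perturbation of high degree leave no trace in the first Melnikov function. How many limit cycles these coefficients can produce is much less understood.

We address this question for the equations
\begin{equation}\label{E-pend}
\ddot x+\sin(x)=Q(x,\dot x),\qquad Q(x,y)=\sum_{s=0}^m Q_s(x)\,y^s,
\end{equation}
where $n,m\ge1$, the $Q_s$ are real trigonometric polynomials of degree at most $n$, and the $(2n+1)(m+1)$ coefficients of $Q$ are small. The phase space is a cylinder, and for $Q=0$ the energy $h=y^2/2+1-\cos(x)$ is conserved. The ovals with $0<h<2$ fill the \emph{oscillatory region} $\cR^0$. The closed orbits with $h>2$ and $\pm y>0$ fill the \emph{rotary regions} $\cR^\pm$.

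Particular equations of this type were treated by Sanders and Cushman \cite{SC} and by Morozov \cite{Mo}. The problem of counting the limit cycles of \eqref{E-pend} in terms of $n$ and $m$ was studied by Gasull, Geyer and Ma\~nosas \cite{GGM}, who bounded the zeros of the first Melnikov function in each region by a linear function of $n$ and $m$. The zeros near the center were studied in \cite{TJZ}. Cen, Chen and Zhang \cite{CCZ} have now proved that the exact maximum in $\cR^0$ is
\begin{equation}\label{E-first}
n+\Big\lfloor\frac{n-1}2\Big\rfloor+2\Big\lfloor\frac{m-1}2\Big\rfloor .
\end{equation}
These results apply to perturbations $\ve Q$, with $Q$ fixed and $\ve\to0$, whose first Melnikov function is not identically zero. Here we allow $Q$ to tend to zero in any way, as in the definition of the cyclicity of a period annulus. We show that the number of limit cycles then grows at least like the product $nm$.

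\smallskip

Our first result is not special to the pendulum. Let $\cP_n$ denote either the real trigonometric polynomials or the real polynomials of degree at most $n$, and put $\mu=\dim\cP_n-1$. Thus $\mu=2n$ in the trigonometric case and $\mu=n$ in the polynomial case. By a \emph{potential} we mean, respectively, a trigonometric polynomial of degree at most $n$ or a polynomial of degree at most $n+1$. Let $\cQ$ be the space of the functions $\sum_{s=0}^mQ_s(x)y^s$ with $Q_s\in\cP_n$, and consider
\begin{equation}\label{E-gen}
\ddot x+V_0'(x)=Q(x,\dot x),\qquad Q\in\cQ,
\end{equation}
where the potential $V_0$ has a nondegenerate local minimum $V_0(0)=0$. We say that $k$ distinct ovals of the period annulus of the origin \emph{generate limit cycles} if there is a sequence $Q\to0$ for which \eqref{E-gen} has $k$ limit cycles converging to these ovals.

\begin{thmx}\label{T-A}
Let $F$ be the largest $k$ such that any $k$ distinct ovals of the period annulus of the origin generate limit cycles of \eqref{E-gen}. Then
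\[
\mu m-1\le F\le \mu m+\mu+m .
\]
In particular, any $2nm-1$ ovals of $\cR^0$ generate limit cycles of \eqref{E-pend}.
\end{thmx}

Since $\dim\cQ=\mu m+\mu+m+1$, asymptotically every coefficient accounts for one limit cycle. For the pendulum one can do considerably better if the positions are not prescribed.

\begin{thmx}\label{T-B}
For all $n,m\ge1$ there are a compact set $\mathcal K\subset\cR^0$ and a sequence $Q\to0$ for which \eqref{E-pend} has at least
\[
(3n-1)m-1
\]
limit cycles in $\mathcal K$.
\end{thmx}

This number exceeds the number of coefficients as soon as $(n-2)(m-2)>6$. The last theorem deals with the coexistence of limit cycles in the three regions, a question raised in \cite[Section 5]{GGM}.

\begin{thmx}\label{T-C}
Let $n,m\ge1$ and $D=(2n-1)m$. There are a compact set $\mathcal K\subset\cR^-\cup\cR^0\cup\cR^+$ and a sequence $Q\to0$ for which \eqref{E-pend} has, in $\mathcal K$, at least $D$ limit cycles in each of $\cR^-$ and $\cR^+$ and at least $D-1$ in $\cR^0$. This makes a total of $(6n-3)m-1$.
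\end{thmx}

The difference with the first order theory appears already in low degree. For the example $n=1$, $m=3$ discussed in \cite{GGM}, formula \eqref{E-first} gives $3$, Theorem~\ref{T-B} gives $5$, and Theorem~\ref{T-C} gives $8$ limit cycles on the cylinder. For $n=m=10$ the three numbers are $22$, $289$ and $569$, while the equation has $231$ coefficients. We stress that Theorems \ref{T-B} and \ref{T-C} are lower bounds. We have no matching upper bounds for them.

The closest antecedent of Theorem~\ref{T-A} is Ilyashenko's theorem \cite{Il} that $d(d+1)/2-1$ ovals of a generic Hamiltonian of degree $d+1$ can be prescribed under perturbations of degree $d$. That is about half the number of coefficients. Far more limit cycles than coefficients occur in the construction of Lundberg \cite{Lu}, where the unperturbed system changes with the degree. In Theorems \ref{T-B} and \ref{T-C} it is always the pendulum.

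No Melnikov function of higher order is computed in the proofs. As is customary in the study of local cyclicity, see \cite{Ch2}, we first move to a nearby integrable equation and then perturb it. The equation we use is
\[
\ddot x+V'(x)(1+\ka\dot x)=0,
\]
with $V$ generic. It has neither of the two reversing symmetries of the pendulum, and we show that on it a perturbation of degree $m$ in $\dot x$ does the work of one of degree $2m-1$. The independence of the resulting integrals is proved with L\"uroth's theorem, following Christopher's treatment of Li\'enard centers \cite{Ch1}. To go beyond the dimension we take an integral that is very flat at the separatrix, show that it oscillates in $\cR^0$, and unfold it. This scheme is the one used in \cite{CCZ} to attain \eqref{E-first}, with an explicit hypergeometric function. Our integrals are not explicit, so we prove instead that flatness alone forces the oscillation.

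Sections \ref{pa} and \ref{pb} contain the proofs of Theorems \ref{T-A} and \ref{T-B}. Section \ref{pc} treats simultaneous bifurcation and ends with some open questions.

\section{Proof of Theorem A}\label{pa}

Given a potential $V$, a small $\ka\neq0$ and $R\in\cQ$, consider the system
\begin{equation}\label{E-base}
\dot x=y,\qquad \dot y=-V'(x)(1+\ka y)+\ve R(x,y).
\end{equation}
It is of the form \eqref{E-gen}, with $Q=V_0'-V'-\ka V'y+\ve R\in\cQ$. This $Q$ is as small as we wish if we take first $V$ close to $V_0$, then $\ka$ small, and finally $\ve$ small. The function $R$ may depend on $V$ and $\ka$ in any way. Put
\[
w=1+\ka y,\qquad \Phi(y)=\int_0^y\frac{u\,du}{1+\ka u},\qquad H_\ka=\Phi(y)+V(x).
\]
As $\ka\to0$, $H_\ka$ tends to $y^2/2+V(x)$ with all its derivatives on compact sets. Along the orbits of \eqref{E-base} we have $dH_\ka=\ve R\,dx/w$. Hence, on a compact family of closed orbits $\{H_\ka=h\}$, the increment of $H_\ka$ after one turn is
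\begin{equation}\label{E-mel}
\ve M(h)+O(\ve^2),\qquad M(h)=\oint_{H_\ka=h}\frac{R\,dx}{w}.
\end{equation}
All closed orbits are oriented by the flow. If $M(h')M(h'')<0$, then for small $\ve\ne0$ the increment vanishes between $h'$ and $h''$. It is analytic and not identically zero, so each such zero gives a limit cycle.

The reason for choosing the factor $1+\ka y$ is the following lemma.

\begin{lemma}\label{L-g}
There are real rational functions $g_0(y),g_1(y),\dots$ such that
\[
g_0=\frac yw-\frac2\ka,\qquad g_{j+1}'=g_j\,\Phi',
\]
and $wg_j$ is a polynomial of degree at most $j+1$.
\end{lemma}

\begin{proof}
We construct $g_j$ of the form $\sum_{i=-1}^jc_iw^i$ with $c_{-1}=c_0$. The function $g_0=-(w^{-1}+1)/\ka$ is of this form. If $g_j$ is, then
\[
g_j\,\Phi'\,dy=\ka^{-2}g_j\,(1-w^{-1})\,dw
\]
has no term in $w^{-1}dw$. Its primitives are therefore linear combinations of $w^{-1},1,\dots,w^{j+1}$, and we choose the constant term equal to the coefficient of $w^{-1}$.
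\end{proof}

In the rest of this section $V$ is a potential with a nondegenerate local minimum of value $0$, and $\g_h\subset\{y^2/2+V=h\}$ are the ovals of the corresponding period annulus. Write $p_j(y)=y^{2j+1}/(2j+1)!!$, so that $p_{j+1}'=yp_j$. For $a=(a_0,\dots,a_{m-1})\in\cP_n^m$ define
\begin{equation}\label{E-J}
J_a(h)=\sum_{j=0}^{m-1}\oint_{\g_h}a_j(x)\,p_j(y)\,dx .
\end{equation}
The integrand has degree up to $2m-1$ in $y$. Nevertheless $J_a$ can be reached with perturbations of degree $m$.

\begin{proposition}\label{P-double}
Let $R=w\sum_{j=0}^{m-1}a_j(x)g_j(y)$. Then $R\in\cQ$, and for each $h$ in the period annulus the function \eqref{E-mel} satisfies $M(h)\to J_a(h)$ as $\ka\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-g}, $R\in\cQ$. On a bounded range of $y$ and for small $\ka$, we use the coordinate $\eta=\operatorname{sign}(y)\sqrt{2\Phi(y)}=y+O(\ka)$. The orbit $\{H_\ka=h\}$ becomes the oval $\eta^2/2+V(x)=h$, which is symmetric in $\eta$. Therefore
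\[
M(h)=\sum_{j=0}^{m-1}\oint_{\eta^2/2+V=h} a_j(x)\,o_j(\eta)\,dx,
\]
where $o_j$ is the odd part of $g_j$ as a function of $\eta$. The constant $-2/\ka$ does not contribute to $o_0$, so $o_0=\eta+O(\ka)$. From $dg_{j+1}/d\eta=\eta g_j$ we get $o_{j+1}(\eta)=\int_0^\eta u\,o_j(u)\,du$. By induction $o_j\to p_j$ uniformly on bounded sets.
\end{proof}

We now count the functions $J_a$. We regard a potential as a rational function of $z$, where $z=e^{ix}$ in the trigonometric case and $z=x$ in the polynomial case. We call $V$ \emph{generic} if $V'$ has degree exactly $n$ and $V$ has $\mu$ distinct finite complex critical values. Each of them then comes from a single simple critical point.

\begin{lemma}\label{L-generic}
Generic potentials are dense. A generic potential is not a composition of two rational functions of degree greater than one.
\end{lemma}

\begin{proof}
Genericity is a Zariski open condition on the complex coefficients. It holds for $x^{n+1}/(n+1)-x$. It also holds for $z^n+z^{-n}+\delta z$ with small $\delta\ne0$, whose critical values are $2\zeta^n+\delta\zeta+O(\delta^2)$, $\zeta^{2n}=1$. A nonzero complex polynomial in the coefficients cannot vanish on an open set of real potentials, which proves the first assertion.

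Suppose that $V=A\circ W$ with $\deg A,\deg W\ge2$. By the Riemann--Hurwitz formula $A$ has at least two critical values, so it has a critical point $c$ with $A(c)$ finite. The set $W^{-1}(c)$ contains either two critical points of $V$ with the same finite value, or a critical point that is not simple. Hence $V$ is not generic.
\end{proof}

Let $\mathcal B$ be the space of all real polynomials in the polynomial case. In the trigonometric case, let $\mathcal B$ be the space of the functions $T(x)+xP(V(x))$, with $T$ a real trigonometric polynomial and $P$ a real polynomial. Integration by parts shows that if $B\in\mathcal B$ and $a\in\cP_n$, then the primitives of $a+BV'$ belong to $\mathcal B$.

\begin{lemma}\label{L-vanish}
Let $V$ be generic and $B\in\mathcal B$. If $\oint_{\g_h}y\,dB=0$ for all small $h>0$, then $B$ is a polynomial in $V$.
\end{lemma}

\begin{proof}
Let $x_-(v)<x_+(v)$ be the solutions of $V(x)=v$ near the minimum, and let $z_\pm(v)$ be the corresponding values of $z$. These last are algebraic functions of $v$. With $\Delta(v)=B(x_+(v))-B(x_-(v))$ we have
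\[
\oint_{\g_h}y\,dB=-\oint_{\g_h}B\,dy=\int_{-\sqrt{2h}}^{\sqrt{2h}}\Delta(h-y^2/2)\,dy .
\]
The function $\Delta$ is analytic in $\sqrt v$, so either it vanishes identically or it has a constant nonzero sign for small $v>0$. By hypothesis the first case occurs.

In the trigonometric case write $B=T+xP(V)$. If $P\ne0$, the identity $\Delta\equiv0$ shows that $f=i(x_+-x_-)$ is an algebraic function of $v$. So is $e^f=z_+/z_-$. On a compact Riemann surface carrying both functions, the exact form $df=d(e^f)/e^f$ has no residues, so $e^f$ has neither zeros nor poles and $f$ is constant. This is false, and hence $P=0$.

Thus in both cases $B$ belongs to the field $L$ of the rational functions $r(z)$ with $r(z_+)\equiv r(z_-)$. This field contains $V$ but not $z$. By L\"uroth's theorem $L=\C(W)$ with $\deg W\ge2$, and Lemma \ref{L-generic} gives $L=\C(V)$. So $B$ is a rational function of $V$. It is finite wherever $V$ is finite, and therefore it is a polynomial in $V$.
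\end{proof}

\begin{proposition}\label{P-dim}
If $V$ is generic, the functions $J_a$, $a\in\cP_n^m$, form a space of dimension at least $\mu m$.
\end{proposition}

\begin{proof}
Since $\dim\cP_n^m=(\mu+1)m$, it suffices to show that $J_a\equiv0$ implies $a_j\in\R V'$ for all $j$. Put $B_m=0$ and choose $B_{m-1},\dots,B_0\in\mathcal B$ with
\[
B_j'=a_j+B_{j+1}V'.
\]
On $\g_h$ we have $dp_{j+1}=p_j\,y\,dy=-p_jV'dx$, so that $\oint B_{j+1}V'p_j\,dx=\oint p_{j+1}\,dB_{j+1}$. The sum \eqref{E-J} telescopes to $J_a=\oint y\,dB_0$. If $J_a\equiv0$, then $B_0$ is a polynomial in $V$ by Lemma \ref{L-vanish}.

Suppose that $B_j=P(V)$ for some $j<m$. Then
\[
a_j=\big(P'(V)-B_{j+1}\big)V'.
\]
In the trigonometric case this shows that $B_{j+1}$ is periodic, and hence a trigonometric polynomial. In both cases $\deg a_j\le n=\deg V'$, so the first factor is constant. Thus $a_j\in\R V'$ and $B_{j+1}$ is a polynomial in $V$. The claim follows by induction.
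\end{proof}

\begin{proof}[Proof of Theorem \ref{T-A}]
Put $N=\mu m$. For the lower bound we may assume $N\ge2$. Take $N-1$ ovals of $V_0$ and small disjoint open intervals $U_1,\dots,U_{N-1}$ around their energies. Let $V$ be a generic potential close to $V_0$, normalized so that its minimum near the origin has value $0$. Its period annulus contains ovals of all these energies, close to those of $V_0$. By Proposition \ref{P-dim} there is a vector $\mathbf f(h)$ whose $N$ components are linearly independent functions of the form $J_a$. The function
\[
J(h)=\det\big(\mathbf f(h_1),\dots,\mathbf f(h_{N-1}),\mathbf f(h)\big)
\]
is of the same form and vanishes at $h_1,\dots,h_{N-1}$. For each $i$, the number $J'(h_i)$ is an analytic function of $(h_1,\dots,h_{N-1})$ that is not identically zero. Indeed, we can choose $h_i$ so that $\mathbf f(h_i)$ and $\mathbf f'(h_i)$ are independent, and complete them to a basis with values of $\mathbf f$. Hence there are $h_i\in U_i$ that are all simple zeros of $J$. By Proposition~\ref{P-double} and \eqref{E-mel}, for small $\ka$ and then small $\ve$, system \eqref{E-base} has a limit cycle near an orbit $\{H_\ka=h\}$ with $h\in U_i$, for each $i$. Shrinking the intervals and letting $V\to V_0$, we obtain $F\ge N-1$.

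For the upper bound, suppose that any $k$ ovals generate limit cycles. Fix a compact interval $K$ of energies of the period annulus. The displacement $d(Q,h)$ on the half-line $\{x=0,\ y>0\}$ is analytic in a neighborhood of $\{\|Q\|\le\delta\}\times K$ for some $\delta>0$. Let $\Sigma$ be the set of all $(Q,h_1,\dots,h_k)$ such that $\|Q\|\le\delta$, $d(Q,\cdot)\not\equiv0$, and $h_1<\dots<h_k$ are zeros of $d(Q,\cdot)$ in $K$. This is a bounded subanalytic set. We use two standard facts on such sets, see \cite{DM}: a projection with finite fibers preserves the dimension, and $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$. By the first, $\dim\Sigma\le\dim\cQ$. By hypothesis $\overline\Sigma\setminus\Sigma$ contains all the points $(0,h_1,\dots,h_k)$ with $h_1<\dots<h_k$ in the interior of $K$. Therefore $k\le\dim\cQ-1=\mu m+\mu+m$.
\end{proof}

\section{Proof of Theorem B}\label{pb}

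From now on we are in the trigonometric case and $V_0(x)=1-\cos(x)$. Let $\cA$ be the space of real analytic $2\pi$-periodic functions, and write $u_+=\max(u,0)$. For $q\ge1$ we denote by $\cI_q$ the space of the functions
\begin{equation}\label{E-I}
I(h)=\sum_{j=0}^{q-1}\int_{0}^{2\pi}b_j(x)\big(h-V_0(x)\big)_+^{j+1/2}\,dx,\qquad h>0,
\end{equation}
with $b=(b_0,\dots,b_{q-1})\in\cA^q$. The aim of this section is to show that \emph{every} $N$-dimensional subspace of $\cI_q$ contains a function with about $3N/2-q$ sign changes in $(0,2)$. We associate with \eqref{E-I} the holomorphic function
\[
\Psi(h)=\sum_{j=0}^{q-1}\int_{0}^{2\pi}b_j(x)\big(h-V_0(x)\big)^{j+1/2}\,dx,\qquad h\in\C\setminus(-\infty,2],
\]
where the powers take their principal values. Then $I(h)=\operatorname{Re}\Psi(h+i0)$ for all $h>0$.

The next lemma is the usual expansion at a saddle connection, cf.\ \cite{Ro}. We include a proof because we need it in the complex domain.

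\begin{lemma}\label{L-exp}
There are real analytic germs $\alpha,\beta$ at $0$ such that
\[
\Psi(2+\tau)=\alpha(\tau)+\tau\beta(\tau)\log\tau
\]
for small $\tau\in\C\setminus(-\infty,0]$. Consequently $I(2+\tau)=\alpha(\tau)+\tau\beta(\tau)\log|\tau|$ for small real $\tau$ of either sign.
\end{lemma}

\begin{proof}
The integral over the complement of a neighborhood of $x=\pi$ is analytic at $\tau=0$. Near $\pi$ take a coordinate $u$ with $V_0=2-u^2$. It remains to consider $\int_{-\delta}^\delta c(u)(\tau+u^2)^{j+1/2}du$, with $c$ analytic, $\delta$ small and $\tau>0$. The substitution $u=(\zeta-\tau/\zeta)/2$ turns this integral into
\[
\int_{\tau/\zeta_0}^{\zeta_0}C(\zeta,\tau/\zeta)\frac{d\zeta}\zeta,\qquad
C(\zeta,\xi)=c\Big(\frac{\zeta-\xi}2\Big)\Big(\frac{\zeta+\xi}2\Big)^{2j+2},
\]
where $\zeta_0=\delta+\sqrt{\tau+\delta^2}$. A monomial $\zeta^k\xi^l$ of the Taylor series of $C$ contributes
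\[
\frac{\tau^l\zeta_0^{k-l}-\tau^k\zeta_0^{l-k}}{k-l}\quad\text{if }k\ne l,\qquad
\tau^k(2\log\zeta_0-\log\tau)\quad\text{if }k=l .
\]
For small complex $\tau$ the first expression is bounded by $2(3\delta)^{k+l}$, so the resulting series converge when $\delta$ is small. Finally, $C(0,0)=0$.
\end{proof}

If $\alpha=\beta=0$, then $\Psi$ and $I$ vanish identically. Hence every nonzero $I\in\cI_q$ has a \emph{leading term} at $h=2$, which is a nonzero multiple of a member of the scale
\begin{equation}\label{E-scale}
1,\quad \tau\log|\tau|,\quad \tau,\quad \tau^2\log|\tau|,\quad \tau^2,\quad\dots
\end{equation}
We call the exponent of $\tau$ in the leading term the \emph{order} of $I$. The following lemma rests on the orthogonality argument familiar from Pad\'e approximation.

\begin{lemma}\label{L-forced}
A nonzero function $I\in\cI_q$ of order $k$ changes sign at least $k-q$ times in $(0,2)$.
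\end{lemma}

\begin{proof}
Assume $k>q$ and put $G(h)=\Psi(h)(h-2)^{-k-1/2}$. Both factors change sign across $(-\infty,0)$, so $G$ is holomorphic in $\C\setminus[0,2]$. It is bounded near $0$, it is $O(|h|^{q-k-1})$ at infinity, and by Lemma \ref{L-exp} it is $O(|h-2|^{-3/4})$ near $2$.

Let $P$ be a real polynomial of degree less than $k-q$. Then $PG=O(|h|^{-2})$ at infinity, so its integral around $[0,2]$ is zero. We shrink the contour to the segment. There $G(h-i0)=\overline{G(h+i0)}$, and the boundary values of $(h-2)^{-k-1/2}$ are purely imaginary. Since $I=\operatorname{Re}\Psi(h+i0)$, we obtain
\[
\int_0^2P(h)\,I(h)\,(2-h)^{-k-1/2}\,dh=0 .
\]
The function $I$ is continuous and not identically zero on $(0,2)$. If it had fewer than $k-q$ sign changes, we could take $P\neq0$ with $PI\ge0$, which is a contradiction.
\end{proof}

\begin{proposition}\label{P-count}
Let $\cE\subset\cI_q$ be a subspace of dimension $N\ge1$.
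\begin{enumerate}[(a)]
\item Some $I\in\cE$ has at least $N-1+\lfloor N/2\rfloor-q$ sign changes in $(0,2)$.
\item Some $I\in\cE$ has at least $N-1$ sign changes in $(2,\infty)$ and at least $N-1-q$ in $(0,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Gaussian elimination, $\cE$ has a basis $I_1,\dots,I_N$ whose leading terms occupy strictly increasing positions in \eqref{E-scale}. Their orders satisfy $k_1\le\dots\le k_N$ and $k_N\ge\lfloor N/2\rfloor$. By Lemma \ref{L-forced} there is a finite set $S\subset(0,2)$ on which $I_N$ does not vanish and changes sign at least $k_N-q$ times.

Put $c_N=1$. Choose $\rho_N\in(0,1)$ so small that $S\subset(0,2-\rho_N)$ and $I_N$ has the sign of its leading term at both points $2\pm\rho_N$. For $i=N-1,\dots,1$ we proceed as follows. We choose $c_i\ne0$, of whichever sign we wish, so small that adding $c_iI_i$ does not alter the signs at the points already marked. Then we choose $\rho_i\in(0,\rho_{i+1})$ so small that $\sum_{l\ge i}c_lI_l$ has at $2\pm\rho_i$ the sign of the leading term of $c_iI_i$. The final sum $I=\sum c_iI_i$ has the signs of $I_N$ on $S$, and
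\begin{equation}\label{E-signs}
\operatorname{sign}I(2+\rho_i)=(-1)^{k_i}\operatorname{sign}I(2-\rho_i),\qquad i=1,\dots,N.
\end{equation}

For (a), make the signs of $I(2-\rho_i)$ alternate. This adds $N-1$ sign changes to those on $S$.

For (b), make the signs of $I(2+\rho_i)$ alternate. Let $e$ be the number of indices $i<N$ for which $k_{i+1}-k_i$ is even. By \eqref{E-signs}, $I$ changes sign $e$ times along the points $2-\rho_i$. The other $N-1-e$ differences are at least $1$, so $k_N\ge N-1-e$. Hence $I$ has at least $e+k_N-q\ge N-1-q$ sign changes in $(0,2)$.
\end{proof}

It remains to pass from generic potentials to $V_0$ without losing dimension. Fix a generic potential $U$ so close to $V_0$ that, for $\la$ in an open interval containing $[0,1]$, the function $(1-\la)V_0+\la U$ has exactly two critical points on the circle, both nondegenerate. Let $V_\la$ be obtained from it by adding a constant and multiplying by a positive constant, so that $\min V_\la=0$ and $\max V_\la=2$. The family $V_\la$ is analytic in $\la$, it starts at $V_0$, and $V_1$ is generic.

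\begin{lemma}\label{L-limit}
Let $\mathcal C\subset\cA^q$ be a linear subspace, and let $\cE_\la$ be the space of the functions
\[
\sum_{j=0}^{q-1}\int_0^{2\pi}c_j(x)\big(h-V_\la(x)\big)_+^{j+1/2}\,dx,\qquad c\in\mathcal C,\quad h>0.
\]
If $\dim\cE_1\ge N$, there is an $N$-dimensional subspace $\cE\subset\cI_q$ such that each $I\in\cE$ is the pointwise limit, as $\la\to0$, of functions in $\cE_\la$.
\end{lemma}

\begin{proof}
All the real zeros of $V_\la/2$ and of $1-V_\la/2$ are double. Hence these functions have square roots, analytic in $(x,\la)$, that reduce to $\sin(x/2)$ and $\cos(x/2)$ at $\la=0$. We can write them as $\sin(\xi/2)$ and $\cos(\xi/2)$, with $\xi(x,\la)$ analytic and $\xi(x+2\pi,\la)=\xi(x,\la)+2\pi$. Then $V_\la(x)=V_0(\xi)$. Moreover $\partial_x\xi\ne0$, because the only critical points of $V_\la$ are its nondegenerate extrema. Taking $\xi$ as the variable of integration, we see that each $c\in\mathcal C$ gives a family $I(h,\la)$ of the form \eqref{E-I}, with coefficients $b(\xi,\la)$ analytic in $(\xi,\la)$.

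Take $N$ such families $I_1,\dots,I_N$, linearly independent at $\la=1$. There are $h_1,\dots,h_N$ for which the analytic function $\Delta(\la)=\det\big(I_i(h_l,\la)\big)$ is nonzero at $\la=1$, and hence has finite order at $\la=0$. If the functions $I_i(\cdot,0)$ are independent, let $\cE$ be their span. Otherwise, after a constant invertible linear change, $I_N(\cdot,0)\equiv0$. In that case we replace $I_N$ by $I_N/\la$. The new family belongs to $\cE_\la$ for $\la\ne0$, and it is of the form \eqref{E-I} with the analytic coefficients $\big(b(\xi,\la)-b(\xi,0)\big)/\la$. This step lowers the order of $\Delta$ by one, so the process ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-B}]
Take $q=m$ and $\mathcal C=\cP_n^m$. The restrictions to $(0,2)$ of the functions in $\cE_\la$ are exactly the functions $J_a$ of the potential $V_\la$. By Proposition \ref{P-dim}, $\dim\cE_1\ge 2nm$. Let $\cE$ be the space given by Lemma \ref{L-limit} with $N=2nm$. By Proposition \ref{P-count}(a) there are $I\in\cE$ and a finite set $S\subset(0,2)$ on which $I$ does not vanish and changes sign at least
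\[
2nm-1+nm-m=(3n-1)m-1
\]
times.

For every small $\la\neq0$, some function $J_a$ of the potential $V_\la$ has the signs of $I$ on $S$. By Proposition \ref{P-double}, for every small $\ka\ne0$ so does the function $M$ of a suitable $R\in\cQ$. For small $\ve\neq0$, system \eqref{E-base} with $V=V_\la$ then has a limit cycle for each sign change. When $\la$, $\ka$ and $\ve$ are small, these cycles lie in any given compact neighborhood $\mathcal K\subset\cR^0$ of the set $\{\min S\le y^2/2+V_0(x)\le\max S\}$.
\end{proof}

\section{Simultaneous bifurcation: proof of Theorem C}\label{pc}

The rotary orbits are not symmetric in $\eta$, so the proof of Proposition \ref{P-double} does not apply to them. We replace it by an exact identity. It says that, at first order in $\ve$, system \eqref{E-base} can imitate a linear damping with $nm$ harmonics.

\begin{lemma}\label{L-lienard}
Let $V$ have degree exactly $n$, let $\ka\ne0$, and let $b$ be a real trigonometric polynomial of degree at most $nm$. There is $R\in\cQ$ such that
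\[
\oint\frac{R\,dx}{w}=\oint\frac{b(x)\,y\,dx}{w}
\]
on every closed orbit $\{H_\ka=h\}$ of the cylinder.
\end{lemma}

\begin{proof}
A harmonic of order $d>n$ can be cancelled by subtracting the product of $V'$ and a harmonic of order $d-n$. Thus, starting from $b_0=b$, we can define successively
\[
b_j=a_j+A_jV',\qquad b_{j+1}=A_j',\qquad j=0,\dots,m-2,
\]
where $a_j\in\cP_n$ and $A_j$ is a trigonometric polynomial of degree at most $(m-j-1)n$. Put $a_{m-1}=b_{m-1}\in\cP_n$. On a level curve of $H_\ka$ we have $d\Phi=-V'dx$, so Lemma \ref{L-g} gives
\[
d(A_jg_{j+1})=(b_{j+1}g_{j+1}-A_jV'g_j)\,dx .
\]
Since $A_j$ is periodic, $\oint b_jg_j\,dx=\oint a_jg_j\,dx+\oint b_{j+1}g_{j+1}\,dx$. Consequently
\[
\oint bg_0\,dx=\sum_{j=0}^{m-1}\oint a_jg_j\,dx.
\]
Now $y/w=g_0+2/\ka$, and $\oint b\,dx=\oint\bar b\,dx$, where $\bar b$ is the mean value of $b$. Hence we can take $R=w\big(2\bar b/\ka+\sum_{j<m}a_jg_j\big)$.
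\end{proof}

\begin{proof}[Proof of Theorem \ref{T-C}]
Take $q=1$, and let $\mathcal C$ be the space of trigonometric polynomials of degree at most $nm$. The space $\cE_\la$ consists of the functions
\[
L_{b,\la}(h)=\int_0^{2\pi}b(x)\big(h-V_\la(x)\big)_+^{1/2}\,dx,\qquad b\in\mathcal C .
\]
If $L_{b,1}\equiv0$, Lemma \ref{L-vanish} shows that $b=P(V_1)V_1'$ for some polynomial $P$, necessarily of degree less than $m$. Therefore
\[
\dim\cE_1\ge2nm+1-m=D+1.
\]
Apply Lemma \ref{L-limit} and Proposition \ref{P-count}(b) with $N=D+1$. We obtain a finite set $S\subset(0,2)\cup(2,\infty)$ with the following property: for every small $\la\ne0$ there is $b\in\mathcal C$ such that $L_{b,\la}$ does not vanish on $S$, changes sign $D$ times on $S\cap(2,\infty)$, and changes sign $D-1$ times on $S\cap(0,2)$.

Let $V=V_\la$ and let $R$ be given by Lemma \ref{L-lienard}. As $\ka\to0$, the function \eqref{E-mel} tends to the integral of $b(x)y\,dx$ over the corresponding orbit of $y^2/2+V_\la$. With the orientation of the flow, this integral equals $2\sqrt2\,L_{b,\la}(h)$ in the oscillatory region and $\sqrt2\,L_{b,\la}(h)$ in each of the two rotary regions. For small $\ka$ and then small $\ve$, each sign change gives a limit cycle of \eqref{E-base} in the respective region. The set $S$ does not depend on $\la$, $\ka$ or $\ve$, so these cycles stay in a fixed compact subset of $\cR^-\cup\cR^0\cup\cR^+$.
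\end{proof}

We close with two questions that remain open. The first is whether the cyclicity of the compact subsets of $\cR^0$ is $O(nm)$. Theorem \ref{T-A} gives this order for the limit cycles that can be placed freely, but Theorem \ref{T-B} shows that the number of coefficients does not bound the cyclicity itself. The second concerns perturbations $\ve Q$ with $Q$ fixed. Our examples use three small parameters of different sizes, and we do not know whether a number of limit cycles of order $nm$ can bifurcate along a straight line in $\cQ$.

\end{document}
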